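\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Tm}{Theorem}[section]
\newtheorem{La}[Tm]{Lemma}
\newtheorem{Pn}[Tm]{Proposition}
\newtheorem{Rk}[Tm]{Remark}
\newtheorem{Dn}[Tm]{Definition}
\def\BC{{\mathbb C}}
\def\BR{{\mathbb R}}
\def\la{\lambda}
\def\vp{\varphi}
\def\ve{\varepsilon}
\def\ov{\overline}
\def\wh{\widehat}
\def\wt{\widetilde}
\def\fm{{\mathfrak m}}
\def\hcap{\operatorname{hcap}}
\def\intr{\operatorname{int}}

\title{Skew-self-adjoint Dirac type systems with unbounded potentials:
sharp Borg--Marchenko theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Borg--Marchenko theorem for the skew-self-adjoint Dirac type system on the
semi-axis is extended from bounded potentials to all rectangular potentials of
finite mean intensity. For two different systems, the set on which the Weyl
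functions agree has half-plane capacity at most half of the total mean intensity,
and this constant is sharp. The local theorem holds under a triple exponential
growth condition, which is sharp too. Beyond finite mean intensity uniqueness
fails: every function holomorphic in the lower half-plane is the Weyl function of
a potential with a prescribed initial part and arbitrarily slow growth.
\end{abstract}

\section{Introduction}

We consider the skew-self-adjoint Dirac type system
\begin{equation}\label{sys}
u'(x,\la)=\big(i\la j+jV(x)\big)u(x,\la),\quad x\ge0,\qquad u(0,\la)=I,
\end{equation}
\[
j=\begin{bmatrix}I_{m_1}&0\\0&-I_{m_2}\end{bmatrix},\qquad
V=\begin{bmatrix}0&v\\v^*&0\end{bmatrix},
\]
where the $m_1\times m_2$ potential $v$ is locally square-summable. We always
write $\la=\xi-i\eta$. A matrix $\vp$ is a \emph{Weyl value} at a point $\la$
with $\eta>0$ if
\begin{equation}\label{weyl}
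u(\cdot,\la)\begin{bmatrix}\vp\\I_{m_2}\end{bmatrix}\in L^2(0,\infty).
\end{equation}
A \emph{Weyl function} is a function holomorphic in some half-plane $\eta>M$
whose values are Weyl values.

For bounded potentials the Weyl function exists and is contractive.
A.~Sakhnovich \cite[Theorem 2.4, Corollary 2.7]{S} proved the local
Borg--Marchenko theorem in this case: if $m_1=m_2$, the potentials $v_1,v_2$ are
bounded, and $\|\vp_1-\vp_2\|=O(|\la|e^{-2l\eta})$ on a ray, then $v_1=v_2$ on
$[0,l]$. Rectangular potentials were treated in \cite{FKRS}, where (\ref{weyl})
is also adopted as the definition for unbounded potentials. For locally bounded
potentials, uniqueness is known for the generalized Weyl functions
(see \cite{FKS} and \cite[Ch.~3]{SSR}). Their definition replaces (\ref{weyl}) by
a bound on $e^{i\la x}u(x,\la)[\vp;I]$ which is uniform in a half-plane. In the
self-adjoint case (\ref{weyl}) suffices for all locally square-summable
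potentials \cite{S15}.

Here we determine how far the theorem of \cite{S} extends under (\ref{weyl})
alone. In Section 2 boundedness is replaced by finiteness of the mean intensity
\begin{equation}\label{int}
\mathcal I:=\limsup_{x\to\infty}\frac1x\int_0^x\big(|v_1|^2+|v_2|^2\big)dt<\infty .
\end{equation}
This allows arbitrarily high and wide peaks, and it holds almost surely for
stationary processes with finite variance. We prove the local theorem
(Theorem \ref{local}). We also prove that $v_1=v_2$ as soon as the systems have
common Weyl values on a set of half-plane capacity greater than $\mathcal I/2$
(Theorem \ref{cap}). The propagation of estimates from scale to scale resembles
the uniqueness theorems for rapidly convergent series of rational functions
(see \cite{Sib} and the references there). A relation between intensity and a
Dirichlet energy of the spectrum is known for soliton condensates \cite{BT}.

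In Section 3 we show that uniqueness fails for $\|v\|\le\rho$ whenever
$\rho(x)\to\infty$, however slowly. Hence the bound $O(x)$ for the integral in
(\ref{int}) cannot be weakened to $O(x\rho(x))$. We also show that the constant
$1/2$ is sharp. The construction uses ideas from control theory: approximate
controllability of Bloch equations \cite{LK}, iterated composite pulses
\cite{TPG,J}, and Grover's fixed-point iteration \cite{G}. In Section 4 we show
that the growth condition in Theorem \ref{local} is sharp. We do not claim that
(\ref{int}) implies the existence of a Weyl function, and discrete systems are
not considered.

The half-plane $\eta>0$ is denoted by $\BC_-$, the operator norm by $\|\cdot\|$,
the Hilbert--Schmidt norm by $|\cdot|$, and the transpose of $g$ by $g^t$. We
write $[a;b]$ for a column. Potentials equal almost everywhere are identified.

\section{Case of finite mean intensity}

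A superharmonic function $h\ge0$ in $\BC_-$ has the Riesz representation
\[
h(\la)=\tau\eta+\int_{\BC_-}\log\Big|\frac{\la-\ov\zeta}{\la-\zeta}\Big|d\nu(\zeta)
+\frac1\pi\int_\BR\frac{\eta\,d\nu_0(t)}{|\la-t|^2}.
\]
Put $\fm(h)=2\int|\Im\zeta|\,d\nu+\nu_0(\BR)/\pi$ if $\tau=0$, and $\fm(h)=\infty$
otherwise. Integration of the kernels and Fatou's lemma give
\begin{equation}\label{P1}
\frac1\pi\int_\BR h(\xi-i\eta)d\xi\uparrow\fm(h)\quad(\eta\uparrow\infty),\qquad
\fm(h)\le\liminf_{\eta\to\infty}\eta h(-i\eta).
\end{equation}
The half-plane capacity of a set $E\subset\BC_-$ is
\[
\hcap E=\inf\{\fm(h):\ h(\la)\ge\eta\ \text{on $E$ outside a polar set}\}.
\]
It is subadditive and agrees with the usual notion for hulls. The segment
$(0,-is]$ has capacity $s^2/2$.

Fix a ray $\Gamma\subset\BC_-$ from the origin, on which $\eta=\theta|\la|$, and
an open angle $\Sigma\subset\BC_-$ containing $\Gamma$. Put
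\[
\Gamma_R=\{\la\in\Gamma:R\le|\la|\le2R\},\qquad
\Omega_R=\{\la\in\Sigma:R/2<|\la|<4R\}.
\]
The mean of the Green kernel over $\Gamma_R$, or over a dilate $RD$ of a fixed
closed disc $D\subset\BC_-$, is $O(|\Im\zeta|/R)$. The mean of the Poisson kernel
is $O(1/R)$. Hence, if $\fm(h)<\infty$, then
\begin{equation}\label{P2}
\inf_{\Gamma_R}h\le \frac{C\fm(h)}R,\qquad
Rh(R\la)\to\frac{\fm(h)\eta}{|\la|^2}\ \text{ in }L^1_{\rm loc}(\BC_-)\quad(R\to\infty).
\end{equation}
We also use Cartan's minimum modulus estimate \cite[Lecture 11]{L}, applied along
a chain of discs. There is $C_0=C_0(\Gamma,\Sigma)\ge1$ with the following
property. If $F$ is holomorphic in $\Omega_R$, $\|F\|\le1$, $h=-\log\|F\|$, and
$s\ge1$, then
\begin{equation}\label{P3}
h\le C_0s\inf_{\Gamma_R}h\quad\text{on $\Gamma_R$ outside a set of length $e^{-s}R$}.
\end{equation}
(The matrix case follows by taking a suitable function $p^*Fq$ with unit vectors
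$p,q$.)

Now consider system (\ref{sys}). Since $jV$ is skew-Hermitian, for $\eta\ge0$ and
$x\le y$ we have
\begin{equation}\label{apr}
\big\|\big(u(y,\la)u(x,\la)^{-1}\big)^{\pm1}\big\|\le e^{\eta(y-x)},\qquad
u(x,\ov\la)^*=u(x,\la)^{-1}.
\end{equation}
In terms of the blocks of $u=u(x,\la)$ put
\[
a_x=e^{-i\la x}u_{11},\quad \wh a_x=e^{-i\la x}(u^{-1})_{22},\quad
\psi_x=-u_{11}^{-1}u_{12},\quad r_x=u_{21}u_{11}^{-1}.
\]
The matrices $a_x,\wh a_x$ are contractive in $\BC_-$. They have the same
determinant, because $\det u=e^{i\la x(m_1-m_2)}$. Moreover,
\begin{equation}\label{gauss}
u=\begin{bmatrix}I&0\\r_x&I\end{bmatrix}
\begin{bmatrix}e^{i\la x}a_x&0\\0&e^{-i\la x}\wh a_x^{-1}\end{bmatrix}
\begin{bmatrix}I&-\psi_x\\0&I\end{bmatrix}.
\end{equation}

\begin{La}\label{one}
Put $G_x=-\log|\det a_x|$.

(i) For fixed $x$, we have $r_x\to0$ and $G_x\to0$ as $\eta\to\infty$, uniformly
in $\xi$. Moreover, $\fm(G_x)\le\frac12\int_0^x|v|^2dt$.

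(ii) $\|\psi_x\det a_x\|\le1$, and $\|\psi_y-\psi_x\|\le e^{-2\eta x+G_x+G_y}$ for
$x\le y$.

(iii) If $\vp$ is a Weyl value at $\la$, then
$\|(\vp-\psi_x)\det a_x\|=O(e^{-\eta x})$ as $x\to\infty$.
\end{La}

\begin{proof}
We have $r'=-2i\la r-v^*-rvr$ and $(\log\det a)'=\operatorname{tr}(vr)$. Thus
\[
|r_t|\le\int_0^te^{-2\eta(t-s)}|v(s)|(1+|r_s|^2)ds.
\]
Let $\kappa=\|v\|_{L^2(0,x)}/(2\sqrt\eta)<1/2$. By continuity $|r_t|\le2\kappa$ on
$[0,x]$, and Young's inequality gives
$\|r\|_{L^2(0,x)}\le(1+4\kappa^2)\|v\|_{L^2(0,x)}/(2\eta)$. Hence
$G_x\le(1+4\kappa^2)\int_0^x|v|^2dt/(2\eta)$, and (i) follows from (\ref{P1}).

The adjugate of a contraction is a contraction. This gives the first bound in
(ii). By (\ref{gauss}), the upper right block of $u(x)u(y)^{-1}$ is
$e^{i\la(x+y)}a_x(\psi_y-\psi_x)\wh a_y$, and (\ref{apr}) gives the second bound.

Finally, the solution $\Psi$ in (\ref{weyl}) is bounded, since
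$|(|\Psi|^2)'|\le2\eta|\Psi|^2$. Its upper block is $e^{i\la x}a_x(\vp-\psi_x)$,
which proves (iii).
\end{proof}

Consider two systems satisfying (\ref{int}). From now on we write
\[
\delta_x=\psi_x^{(1)}-\psi_x^{(2)},\qquad f_x=\det a_x^{(1)}\det a_x^{(2)},\qquad
G_x=-\log|f_x|.
\]
Then $f_x\delta_x$ is entire. In $\BC_-$ we have $\|f_x\delta_x\|\le2$ and
\begin{equation}\label{diff}
\|\delta_y-\delta_x\|\le2e^{-2\eta x+G_x+G_y}\qquad(x\le y).
\end{equation}
By Lemma \ref{one}, (\ref{P2}) and (\ref{P3}), there is $\mu>0$ such that, for all
$x,s\ge1$,
\begin{equation}\label{Gb}
G_x\le C_0s\mu x/R\quad\text{on $\Gamma_R$ outside a set of length $e^{-s}R$}.
\end{equation}
The next lemma follows Bennewitz's method \cite{B}.

\begin{La}\label{ben}
Suppose that $v_1\ne v_2$ on $[0,l_1]$, and let $x\ge l_1$, $l_2>l_1$. Then, for
an unbounded set of values of $R$, we have $\|\delta_x\|\ge e^{-2l_2\eta}$ on at
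least half of $\Gamma_R$.
\end{La}

\begin{proof}
Suppose first that $\|\delta_x\|=O(e^{-2l_1\eta})$ on $\Gamma$. By (\ref{diff}),
$\|\delta_t\|=O(e^{-2t\eta})$ on $\Gamma$ for every $t\le l_1$. By (\ref{gauss})
and Lemma \ref{one}(i), the function $P(t,\la)=u_1(t,\la)u_2(t,\la)^{-1}$ and its
inverse are bounded on $\Gamma$. By (\ref{apr}), $P$ is bounded on the conjugate
ray and on $\BR$ as well. It is entire of exponential type, so it does not depend
on $\la$ by the Phragm\'en--Lindel\"of theorem. The equation
$P'=i\la(jP-Pj)+jV_1P-PjV_2$ now shows that $P$ is block diagonal and that $P'$ is
block off-diagonal. Thus $P=I$ and $v_1=v_2$ on $[0,l_1]$, a contradiction.

Put $h=-\log\|f_x\delta_x/2\|$. We have shown that
$\tau:=\liminf h(\la)/\eta\le2l_1$ as $\la\to\infty$ along $\Gamma$. By the
Phragm\'en--Lindel\"of theorem, $h\ge\tau\eta$ in $\BC_-$. Along a sequence
$R\to\infty$ we have $\inf_{\Gamma_R}(h-\tau\eta)=o(R)$. It remains to apply
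(\ref{P3}) with $s=1$ to $e^{i\tau\la}f_x\delta_x/2$.
\end{proof}

The following lemma is the main step. It shows that a lower bound at one scale
passes to all larger scales.

\begin{La}\label{pers}
Put $c=\theta/(2C_0)$, and let $L\ge4C_0$ and $R\ge R_0(L,\mu,\theta,C_0)$. Let
$d$ be holomorphic in $\Omega_R$ with $2+\|d\|\le e^b$, and put
\[
U_x=b-\log\|f_x(\delta_x-d)\|\ge0,\qquad n(x)=\inf_{\Gamma_R}U_x .
\]
If $n(x_0)\le cRx_0$ for some $x_0\ge1$, then for $x_k=L^kx_0$ we have
\[
\limsup_{k\to\infty}\ n(x_k)/x_k\le4C_0\mu/R.
\]
\end{La}

\begin{proof}
Let $x\ge1$, $n(x)\le cRx$ and $y=Lx$. Since $3e^{-2}<1$, relations (\ref{P3}) and
(\ref{Gb}) with $s=2$ give a point of $\Gamma_R$ at which
\[
U_x\le2C_0n(x),\qquad G_x\le2C_0\mu x/R,\qquad G_y\le2C_0\mu y/R .
\]
At this point $\|\delta_x-d\|\ge2e^{-\theta Rx}$, whereas (\ref{diff}) gives
$\|\delta_y-\delta_x\|\le e^{-\theta Rx}$ if $R_0$ is large. Hence
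$\|\delta_y-d\|\ge\|\delta_x-d\|/2$, and so
\begin{equation}\label{rec}
U_y\le U_x+G_y+\log2 .
\end{equation}
It follows that
\[
\frac{n(y)}y\le\frac{n(x)}{2x}+\frac{2C_0\mu}R+\frac1y\le cR .
\]
Iterating these inequalities, we obtain the assertion.
\end{proof}

\begin{Tm}\label{local}
Let $\vp_1,\vp_2$ be Weyl functions of two systems satisfying (\ref{int}).
Suppose that, as $\la\to\infty$,
\begin{align}
\|\vp_1(\la)-\vp_2(\la)\|&\le e^{-2l\eta+o(\eta)}&&\text{on a ray }\Gamma,\label{ray}\\
\|\vp_1(\la)-\vp_2(\la)\|&\le\exp\exp\exp\big(o(|\la|^2)\big)&&\text{in some angle }
\Sigma\supset\Gamma.\label{gr}
\end{align}
Then $v_1=v_2$ on $[0,l]$.
\end{Tm}

\begin{proof}
Narrow $\Sigma$ so that $d=\vp_1-\vp_2$ is holomorphic in $\Omega_R$ for large
$R$. We can take $b\le\exp\exp(o(R^2))$ in Lemma \ref{pers}. Suppose that
$v_1\ne v_2$ on $[0,l_1]$, where $l_1<l_2<l$. Put $L=4C_0$, $x_0=\max(1,2l)$ and
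$x_k=L^kx_0$. Choose $\kappa>0$ with $C_0\kappa\mu\le\min(\theta/(2L),c/2)$, and
put $q=\lfloor e^{\kappa R^2}/4\rfloor-1$.

Take a large $R$ given by Lemma \ref{ben}, and use (\ref{Gb}) with $s=\kappa R^2$
for $x_0,\dots,x_q$. The exceptional sets have total length at most $R/4$. So
there is a point of $\Gamma_R$ at which
\[
\|\delta_{x_0}\|\ge e^{-2l_2\eta},\qquad
G_{x_k}\le\min\big(\eta/(2L),\,cR/2\big)\,x_k\quad(0\le k\le q).
\]
At this point (\ref{diff}) gives
$\|\delta_{x_q}-\delta_{x_0}\|\le2\sum_ke^{-\eta x_k}\le4e^{-2l\eta}$. In view of
(\ref{ray}) we get $\|\delta_{x_q}-d\|\ge e^{-2l\eta}$. Since $b\le4^q\le x_q$ for
large $R$,
\[
n(x_q)\le b+cRx_q/2+4lR\le cRx_q .
\]
Lemma \ref{pers}, started at $x_q$, and (\ref{P3}) show that for each large $k$ we
have $U_{x_k}/x_k\le5C_0^2\mu/R$ on at least half of $\Gamma_R$. On the other
hand, Lemma \ref{one}(iii) gives $\liminf_kU_{x_k}/x_k\ge\theta R$ at every point
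of $\Gamma_R$. For large $R$ this contradicts Fatou's lemma.
\end{proof}

\begin{Rk}
For bounded potentials (\ref{int}) and (\ref{gr}) hold automatically, so
Theorem \ref{local} contains Corollary 2.7 of \cite{S}. Theorem 2.4 of \cite{S}
follows on extending the potentials by zero, since by the asymptotic formula in
\cite[Section 2]{S} two Weyl functions of one system on $[0,l]$ differ by
$O(|\la|e^{-2l\eta})$.
\end{Rk}

The global theorem requires neither growth conditions nor analyticity.

\begin{Tm}\label{cap}
Let (\ref{int}) hold, and let $E\subset\BC_-$ be the set of points at which the
two systems have a common Weyl value. If $v_1\ne v_2$, then
\[
\hcap E\le\mathcal I/2 .
\]
In particular, $v_1=v_2$ if the Weyl functions coincide. By (\ref{P1}), it even
suffices that they coincide on a subset of one line $\Im\la=-\eta$ of length
greater than $\pi\mathcal I/(2\eta)$.
\end{Tm}

\begin{proof}
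Take for $\Gamma$ the negative imaginary axis, and put $d=0$, $b=\log2$. Then
$U_x\ge0$ is superharmonic in $\BC_-$. Fix $L\ge4C_0$. By Lemmas \ref{one}(i) and
\ref{ben}, if $x_0$ is fixed and sufficiently large, the hypothesis of
Lemma \ref{pers} holds for an unbounded set $\mathcal R$ of values of $R$.

We use the following facts \cite[Sections 3.2, 3.4]{H}. A sequence of
non-negative superharmonic functions whose infima over some compact set are
bounded has a subsequence converging in $L^1_{\rm loc}$ to a superharmonic
function. The infimum of the limit over a compact set does not exceed the lower
limit of the infima. The limit equals the pointwise lower limit outside a polar
set.

Thus, along a subsequence, in $L^1_{\rm loc}$ and almost everywhere,
\[
\frac{U_{x_k}}{x_k}\to h,\quad \frac{U_{x_{k-1}}}{x_{k-1}}\to\wt h,\quad
\frac{G_{x_k}}{x_k}\to g,\quad \frac{G_{x_{k-1}}}{x_{k-1}}\to\wt g .
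\]
By Lemma \ref{one}(iii), $h\ge\eta$ on $E$ outside a polar set. By
Lemma \ref{one}(i), (\ref{P1}) and Fatou's lemma,
$\fm(g),\fm(\wt g)\le\mathcal I/2$. For $R\in\mathcal R$ the infima of $h$ and
$\wt h$ over $\Gamma_R$ are at most $4C_0\mu/R$. Hence (\ref{P1}) gives
$\fm(h),\fm(\wt h)\le8C_0\mu$.

At almost every point where $\wt h+\wt g+Lg<2\eta$, inequality (\ref{diff}) gives
$\|\delta_{x_k}-\delta_{x_{k-1}}\|\le\|\delta_{x_{k-1}}\|/2$ for large $k$ in the
subsequence. Then (\ref{rec}) holds with $x=x_{k-1}$, $y=x_k$, and so
$h\le g+\wt h/L$ at such points. Now replace $\la$ by $R\la$. By (\ref{P2}), along
a sequence $R\to\infty$ and for almost every $\la$, the condition
$\wt h+\wt g+Lg<2\eta$ eventually holds at $R\la$, and in the limit we obtain
\[
\hcap E\le\fm(h)\le\fm(g)+\fm(\wt h)/L\le\mathcal I/2+8C_0\mu/L .
\]
It remains to let $L\to\infty$.
\end{proof}

\section{Case of slowly growing potentials}

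In the rest of the paper $m_1=m_2=1$. Examples of other sizes are obtained by
adding zero rows and columns to $v$ and $\vp$. In the scalar case the Weyl value
is unique, since $\det u=1$.

\begin{Tm}\label{slow}
Let $\rho\ge0$ and $\rho(x)\to\infty$ as $x\to\infty$. Let $v_0\in L^2(0,l)$, and
let $\vp$ be any function holomorphic in $\BC_-$. Then there is a potential $v$
such that $v=v_0$ on $[0,l]$, $|v|\le\rho$ on $(l,\infty)$, and $\vp$ is the Weyl
function of $v$ in the whole half-plane $\BC_-$.
\end{Tm}

Thus, for a non-decreasing $\rho>0$, the Weyl function determines the potential
in the class $|v|\le\rho$ if and only if $\rho$ is bounded.

\begin{Tm}\label{sharp}
The constant $1/2$ in Theorem \ref{cap} cannot be decreased, even if $v_2=0$ and
$v_1$ is bounded.
\end{Tm}

We shall steer the solution by means of transfer matrices of step potentials.
Put
\[
T_+(p)=\begin{bmatrix}1&p\\0&1\end{bmatrix},\quad
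H(z)=\begin{bmatrix}z&0\\0&z^{-1}\end{bmatrix},\quad
\sigma=\begin{bmatrix}0&i\\i&0\end{bmatrix},
\]
and $T_-(p)=T_+(p)^t$, $J=H(-i)\sigma$. For $g\in SL_2(\BC)$ we have
$g^{-1}=Jg^tJ^{-1}$ and $\|g^{-1}\|=\|g\|$. Also
\begin{equation}\label{HJ}
T_+(z)T_-(-1/z)T_+(z)=H(z)J .
\end{equation}
All rectangles below are compact, lie in $\BC_-$, and have sides parallel to the
axes. Fix rectangles $\Delta\subset\intr\Delta'$ and $\Delta'\subset K$. The
letter $C$ denotes constants that do not depend on the parameters $N,n\ge2$.

\emph{Letters} are the matrices $\sigma$, $H(z)$ with $|z|=1$, and
$\exp(s(i\la j+jV))$ with $0\le s\le1$ and constant $v$, $|v|\le M$. A \emph{word}
is a product of letters. The \emph{partial products} of a product are the
products of its rightmost factors. Transposes and inverses of words are words.
Conjugation by $H(z)$ multiplies $v$ by $z^2$. Hence a word without $\sigma$ is
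the transfer matrix of a step potential with $|v|\le M$, up to a left factor
$H(z)$ with $|z|=1$. Such a factor does not change the moduli of the components
of a solution, and we shall ignore it.

\begin{Dn}
A family of $SL_2(\BC)$-valued functions on $K$, each carrying a parameter $N$, is
\emph{realizable} if there is $C$ with the following property. For every member
$g$ and every $n\ge N$, some word of at most $n^C$ letters differs from $g$ by at
most $e^{-n}$ on $K$ and has partial products of norm at most $n^C$ on $\Delta$.
\end{Dn}

We omit the word ``family'' and use three simple rules.

(R1) Transposes and inverses of realizable functions are realizable, because a
product of leftmost factors is the whole product times the inverse of a partial
product. A product of at most $N^C$ realizable functions is realizable if its
partial products are bounded by $N^C$ on $\Delta$. Indeed, the factors are bounded
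by $\exp(N^C)$ on $K$, so it suffices to approximate each of them within
$\exp(-n^{C'})$ with a large $C'$.

(R2) If for each $n\ge N$ the function $g$ lies within $Ce^{-2n}$ on $K$ of a
realizable function with parameter $n$, then $g$ is realizable.

(R3) Let $w(g)$ be a fixed product of $g$, $g^t$, their inverses, and constant
letters. Let $g_0$ be realizable, and let the iterates $g_{k+1}=w(g_k)$ be
uniformly bounded on $K$ and converge there with error $O(2^{-2^k})$. Then the
limit is realizable. Indeed, by induction $g_k$ is a product of at most $C^k$
factors (constant letters, $g_0^{\pm1}$ and their transposes), with partial
products bounded by $C^k$. It suffices to take $k=O(\log n)$.

The first lemma allows us to eliminate $\sigma$. Note that the transfer matrix of
the potential $v=iM'$ on $[0,\pi/(2M')]$, which we denote by $W(M')$, is symmetric
and tends to $\sigma$ locally uniformly as $M'\to\infty$.

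\begin{La}\label{sig}
There is an absolute constant $\ve_0>0$ with the following property. If
$W_0=W_0^t$ is $SL_2(\BC)$-valued and $\|W_0-\sigma\|\le\ve_0$ on $K$, then
$\sigma$ is approximated within $e^{-n}$ on $K$ by a product of at most $n^C$
copies of $W_0$ and letters $H(z)$, with partial products bounded by $n^C$.
\end{La}

\begin{proof}
If $W=W^t$, $\det W=1$ and $\|W-\sigma\|\le\ve$ with $\ve$ small, then
$W=\sigma+\Lambda+O(\ve^2)$, where $\Lambda=O(\ve)$ is diagonal. For letters
$D_k$ of the form $H(z)$, consider the symmetric matrix
\[
w(W)=WD_1WD_2WD_3WD_4WD_4WD_3WD_2WD_1W .
\]
Since $D_k\sigma D_k=\sigma$, we have $w(\sigma)=\sigma^9=\sigma$. For $W=\sigma$,
the product to the left of the $k$-th copy of $W$ equals $\sigma^{k-1}Z_k$, where
$Z_k$ is diagonal and unitary. Here $Z_1=I$, and $Z_2,\dots,Z_5$ can be prescribed
by the choice of $D_1,\dots,D_4$. The first order term coming from the $k$-th copy
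is $Z_k^2\Lambda$ for odd $k$ and $\sigma Z_k^2\Lambda\sigma^{-1}$ for even $k$.
The terms $k$ and $10-k$ are transposes of each other, hence equal. Thus
\[
w(W)=\sigma+(2I+2Z_3^2+Z_5^2)\Lambda+2\sigma(Z_2^2+Z_4^2)\Lambda\sigma^{-1}+O(\ve^2).
\]
Take $Z_k^2=H(z_k)$ with $z_2=1$, $z_4=-1$, $|1+z_3|=1/2$ and $z_5=-2(1+z_3)$. Then
$w(W)=\sigma+O(\ve^2)$. Iterate $w$ and count factors as in (R3).
\end{proof}

\begin{La}\label{const}
If $M=M(K)$ is large enough, the constant matrices $T_\pm(c)$, $|c|\le2$, are
realizable.
\end{La}

\begin{proof}
Step 1. Let $\mathcal G$ be the uniform closure on $K$ of the group of all words,
with $M$ unrestricted. By the product and commutator formulas for exponentials,
the functions $X$ with $e^{tX}\in\mathcal G$ for all $t\in\BR$ form a closed real
Lie algebra. It contains $i\la j$ and $su(2)$, hence all $\la^k su(2)$. By Runge's
theorem for $K$ and its mirror image, real polynomials approximate the constant
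$i$ on $K$. So the Lie algebra contains $sl_2(\BC)$, and $T_+(1)\in\mathcal G$.

Step 2. Write $g=e^XT_+(1)$ with $X\in sl_2(\BC)$. Call a product $r(g)$ as in (R3)
a relation if $r(T_+(1))=I$. Then $r(g)=I+A_rX+O(\|X\|^2)$ with a complex linear
map $A_r$. These maps form an additive group. Conjugating $r$ by another product
$k(g)$ multiplies $A_r$ on the left by $\operatorname{Ad}k(T_+(1))$. The values
$k(T_+(1))$ exhaust $SL_2(\BC)$, since they include all $T_\pm(z)$ with $|z|=1$.

The integer combinations of the operators $\operatorname{Ad}k$, $k\in SL_2(\BC)$,
form a ring. It contains
$\operatorname{Ad}T_\pm(c)-\operatorname{Ad}T_\pm(-c)=2c\operatorname{ad}(T_\pm(1)-I)$
for all $c\in\BC$. By Burnside's theorem it is the whole algebra
$\operatorname{End}sl_2(\BC)$. Hence the maps $A_r$ form a left ideal.

These maps have no common kernel. Indeed, at $g=T_+(1)$ we have
\[
H(i)gH(i)^{-1}=g^{-1},\qquad g\ \text{commutes with}\ H(e^{i\pi/4})gH(e^{i\pi/4})^{-1},
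\]
and $g(g^t)^{-1}g=J$. Let $\dot g$ be a tangent vector annihilated by these three
relations. The first gives $\dot g_{11}=\dot g_{22}$, and the upper left entry of
the second gives $\dot g_{21}=0$. Since $\det g=1$, it follows that
$\dot g_{11}=\dot g_{22}=0$. The upper left entry of $T_+(b)T_-(-b)T_+(b)$ is
$1-b^2$, so the third relation gives $\dot g_{12}=0$.

Therefore some relation has $A_rX\equiv-X$, and $w(g)=r(g)g=T_+(1)+O(\|X\|^2)$.
Step 1 provides a word close enough to $T_+(1)$ to start the iteration, and this
word determines $M$. By (R3), $T_+(1)$ is realizable. Conjugation, transposition
and (R1) finish the proof, since $c$ is a sum of two unimodular numbers.
\end{proof}

We shall use two classical theorems \cite{W}. Let $X$ be a compact set with
connected complement, and let $O$ be a neighbourhood of $X$. Functions
holomorphic and bounded by $1$ in $O$ are approximated on $X$ by polynomials of
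degree $d$ with error $Ce^{-d/C}$ (Bernstein--Walsh). There is a polynomial $P$
with $|P|\le1/2$ on $X$ and $\{|P|\le1\}\subset O$ (Hilbert).

\begin{La}\label{tri}
Let $p$ be holomorphic in a fixed neighbourhood of $K$, with $|p|\le e^N$ there
and $|p|\le C$ on $\Delta'$. Then $T_\pm(p)$ is realizable. By (\ref{HJ}), so is
$H(z)$ if $z$ and $1/z$ satisfy the same conditions.
\end{La}

\begin{proof}
Step 1. Fix $n\ge N$. Choose $h>0$ so small that $\zeta=e^{2ih\la}$ is injective
near $K$. Call a polynomial in $\zeta$ \emph{short} if its degree is $O(\log n)$
and its coefficients are at most $n^C$. We have
$T_+(c\zeta^k)=e^{ikh\la j}T_+(c)e^{-ikh\la j}$. So $T_+(q)$ is realizable with
parameter $n$ for every short $q$, by Lemma \ref{const} and (R1).

Put $D=H(e^{i\pi/6})$ and $w(g)=gDg^{-1}DgD^{-2}$ (cf.\ \cite{G}). Let
$g=(I+Y)\Lambda$ be close to $I$, with $\Lambda$ diagonal and $Y$ off-diagonal.
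Then
\[
w(g)=\big(I+Y-DYD^{-1}+D^2YD^{-2}+O(\|Y\|^2)\big)\Lambda=\Lambda+O(\|Y\|^2).
\]
So the iterates converge, at the rate required in (R3), to a diagonal matrix
$\Lambda+O(\|Y\|^2)$ depending holomorphically on $g$. Apply this to
$g=T_-(-1)T_+(y)T_-(1)$, whose upper left entry is $1+y$. We obtain a function
$\Phi(y)=1+y+O(y^2)$, holomorphic and zero-free for $|y|\le y_0$, such that
$H(\Phi(y))$ is realizable whenever $y$ is short and $|y|\le y_0$ on $K$.

Put $f=\Phi^2$, and let $m\le n^C$ be a positive integer. Suppose that $y$ is as
above, $|y|\le1/m$ on $\Delta$, and $q$ is short. Then (R1) shows that
\begin{equation}\label{conj}
T_+\big(qf(y)^m\big)=H(\Phi(y))^mT_+(q)H(\Phi(y))^{-m}\quad\text{is realizable.}
\end{equation}

Step 2. By (R2) and the Bernstein--Walsh theorem, we may assume that $p$ is a
polynomial in $\zeta$ of degree at most $d$, where $2\le d\le Cn$. Take $P$ with
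$|P|\le1/2$ on $\zeta(\Delta)$ and $\{|P|\le1\}\subset\zeta(\Delta')$. Then
$p=\sum_{k\le d}q_kP^k$, where the polynomials
\[
q_k(\zeta)=\frac1{2\pi i}\oint_{|P(t)|=1}
\frac{p(t)\,(P(t)-P(\zeta))}{(t-\zeta)P(t)^{k+1}}\,dt
\]
have bounded degrees and coefficients. Put $F=P^{\lceil\log_2d\rceil}$. Grouping
terms, we get $p=\sum_{k\le d}b_kF^k$, where $F$ and the $b_k$ are short and
$|F|\le1/d$ on $\Delta$.

Step 3. Choose $m\le n^C$ so large that $m\ge C'd^3$, with a large constant $C'$,
and $|dF/m|\le y_0/2$ on $K$. Write $f(y)^m=\sum c_ky^k$. For $1\le k\le d$ we have
$f(y)^m=e^{2my}(1+O(k^2/m))$ on the circle $|y|=k/(2m)$. Cauchy's estimate gives
$c_k=(1+O(k^3/m))(2m)^k/k!$. Hence the numbers $\gamma_k=c_k(d/m)^k$ satisfy
$|\gamma_k|\ge1/2$ for $0\le k\le d$. Averaging over the $\nu$-th roots of unity
$\omega$, where $\nu>d$, we obtain on $K$
\[
\frac1\nu\sum_\omega\omega^{-k}f(\omega dF/m)^m=\gamma_kF^k+O(C^m2^{-\nu})\qquad(k\le d).
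\]
So, for a suitable $\nu\le n^C$,
\[
p=\sum_\omega B_\omega f(\omega dF/m)^m+O(e^{-2n}),\qquad
B_\omega=\frac1\nu\sum_{k\le d}\frac{\omega^{-k}b_k}{\gamma_k}.
\]
The $B_\omega$ are short, and all the terms are bounded by $n^C$ on $\Delta$. The
assertion follows from (\ref{conj}), (R1) and (R2).
\end{proof}

The next lemma does not involve the differential equation. It enlarges the set on
which a vector is small, without making the vector large on $\Delta'$.

\begin{La}\label{alg}
Let $Q\subset Q'$ be rectangles with the same projection onto one of the axes, and
let $\Delta'\subset\intr Q$, $K\subset\intr Q'$. Let $\Psi=[\Psi_1;\Psi_2]$ be
holomorphic, with $e^{-N}\le\|\Psi\|\le e^N$, in a fixed neighbourhood of $Q'$.
Suppose that $|\Psi_1|\le|\Psi_2|$ on $Q$. Then, for some $t\in[N,N^C]$, the vector
$\Psi$ is taken to $[0;e^{-t}]$ by successive application of at most $N^C$
matrices $T_\pm(p)$, $H(z)$ with the following properties.

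(i) Their entries are holomorphic and bounded by $\exp(N^C)$ in a fixed
neighbourhood of $K$, and are bounded by $C$ on $\Delta'$.

(ii) All the intermediate vectors are bounded by $C(\|\Psi\|+e^{-N})$ on $\Delta'$.
\end{La}

\begin{proof}
Step 1. Let $B$ be the monic polynomial whose zeros are those of $\Psi_2$ in $Q'$.
They lie in $Q'\setminus Q$, and $\deg B\le CN$ by Jensen's formula. On $Q'$ write
$\Psi_2=Be^\gamma$. The maximum principle gives $\Re\gamma\le CN$ on $Q'$, and
$\Re\gamma\ge-CN$ on $\Delta'$. By the Borel--Carath\'eodory inequality we may
assume that $|\gamma|\le CN$ near $K$.

Let $Z$ be a fixed union of at most two disjoint rectangles which contains the
closure of $Q'\setminus Q$ in its interior, lies in the given neighbourhood of
$Q'$, and does not meet $\Delta'$. Let $t\ge N$ be an integer to be chosen later.
By the Bernstein--Walsh theorem there is a polynomial $k$ of degree $O(\log t)$
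with
\[
|k+t|\le1\ \text{ on }\Delta',\qquad |k|\le1\ \text{ on }Z .
\]
Then $|k|\le t^C$ near $Q'$. Let $A$, with $\deg A<\deg B$, interpolate
$\Psi_1e^{-2k}$ at the zeros of $B$, counted with multiplicity. (If $B=1$, then
$A=0$.) Hermite's formula over $\partial Z$ bounds the coefficients of $A$ by
$e^{CN}$. At the zeros of $B$ we have $|A|\ge e^{-N-2}$. Both bounds are
independent of $t$.

The function $p=(e^{2k}A-\Psi_1)/\Psi_2$ is holomorphic on $Q'$. It is bounded by
$\exp(t^C)$ near $K$, and by $2$ on $\Delta'$ if $t\ge CN$. Apply $T_+(p)$, and then
apply $H(e^{-k/t})$ exactly $t$ times. The intermediate vectors are
$[e^{(2-s)k}A;\,e^{sk}\Psi_2]$ with $0\le s\le1$. For $t\ge CN$ they satisfy (ii).
We arrive at $e^k[A;\Psi_2]$.

Step 2. We claim that $[A;\Psi_2]$ is taken to $[0;1]$ by at most $N^{C_1}$
matrices $T_\pm(p)$, $H(z)$ which are holomorphic and bounded by $C$ near $K$,
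where $C_1$ does not depend on $t$. It suffices to use at most $N^C$ matrices
$T_\pm(p)$ with $|p|\le\exp(N^C)$ and $H(e^\beta)$ with $|\beta|\le N^C$, because
\[
T_+(p)=H(e)^mT_+(e^{-2m}p)H(e)^{-m},\qquad H(e^\beta)=H(e^{\beta/m})^m,
\]
and similarly for $T_-$. The matrix $H(e^{\gamma/2})$ takes $[A;\Psi_2]$ to
$e^{\gamma/2}[A;B]$. So it is enough to reduce $[A;B]$ to $[0;c]$, where $c$ is a
constant with $|c|^{\pm1}\le\exp(N^C)$. We may assume that $\deg B\ge1$.

The resultant of $B$ and $A$ has modulus at least $e^{-CN^2}$. By Cramer's rule,
$\alpha A+\beta B=1$ with polynomials $\alpha,\beta$ of degree at most $CN$ and
with coefficients at most $\exp(N^C)$. Round the coefficients of $A,B$ to
$q^{-1}{\mathbb Z}[i]$, with a sufficiently large integer $q\le\exp(N^C)$. The
resulting polynomials $\wt A,\wt B$ are still coprime. With
$\chi=\alpha\wt A+\beta\wt B$, the matrix
\[
g=\begin{bmatrix}\beta/\chi&\wt A\\-\alpha/\chi&\wt B\end{bmatrix}
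\begin{bmatrix}\beta&A\\-\alpha&B\end{bmatrix}^{-1}
\]
has determinant $1$, lies within $1/2$ of $I$ on $Q'$, and takes $[A;B]$ to
$[\wt A;\wt B]$. It factors as $T_-(g_{21}/g_{11})H(g_{11})T_+(g_{12}/g_{11})$.

Now apply the Euclidean algorithm to $\wt B,\wt A$. Each of its at most $CN$ steps
is a matrix $T_\pm(p)$, and a final interchange, if needed, is supplied by
(\ref{HJ}). To bound the quotients, recall that each remainder is a scalar
multiple of a subresultant of $q\wt B,q\wt A$ \cite[Ch.~6]{GG}. The coefficients
of a subresultant are minors of the Sylvester matrix, so they are Gaussian
integers of modulus at most $\exp(N^C)$. Denote these integer polynomials,
preceded by $q\wt B$ and $q\wt A$, by $R_i$. Long division gives
$R_{i-1}=Q_iR_i+c_iR_{i+1}$, where $c_i\ne0$ and the coefficients of $Q_i$ are
ratios of Gaussian integers of modulus at most $\exp(N^C)$. The actual remainders
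are $\kappa_iR_i$, with $\kappa_0=\kappa_1=1/q$ and
$\kappa_{i+1}=\kappa_{i-1}c_i$. Thus $|\kappa_i|^{\pm1}\le\exp(N^C)$. This bounds
all the quotients and $c^{\pm1}$, and proves the claim.

Step 3. Apply the matrices of Step 2 to $e^k[A;\Psi_2]$. On $\Delta'$ the
intermediate vectors are bounded by $\exp(-t+CN+CN^{C_1})$. This is at most
$e^{-N}$ for a suitable $t\le N^C$. Finally, $H(e^{k+t})$ takes $[0;e^k]$ to
$[0;e^{-t}]$.
\end{proof}

Fix $\vp$ holomorphic in $\BC_-$ and put $\Psi(x,\la)=u(x,\la)[\vp(\la);1]$. We say
that $\Psi(x)$ is \emph{small} on $Q$ if
$|\Psi_1|\le|\Psi_2|\le\exp(-\log^2x)$ on $Q$.

\begin{Pn}\label{step}
Let $\Delta\subset\intr Q$ and $Q\subset K$ be rectangles. There are $M$ and $X$
with the following property. Let $v$ be given on $[0,x]$, where $x\ge X$, and let
$|\Psi_1(x)|\le|\Psi_2(x)|$ on $Q$. Then $v$ can be continued to some interval
$[0,x']$, $x'\ge2x$, so that $|v|\le M$ on $[x,x']$ and $\Psi(x')$ is small on $K$.
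If $\Psi(x)$ is small on $Q$, then, in addition,
\[
\|\Psi(y,\la)\|\le1/y\qquad(x\le y\le x',\ \la\in\Delta).
\]
\end{Pn}

\begin{proof}
First let $\Delta',Q,Q',K$ be as in Lemma \ref{alg}, where $K$ need not contain
$Q$. By (\ref{apr}), for large $x$ that lemma applies to $\Psi(x)$ with $N=x^2$.
Replace each matrix it provides by a word (Lemma \ref{tri}). Then replace each
$\sigma$ by a product from Lemma \ref{sig}, with $W_0=W(M')$ and a large fixed
$M'$. All the approximations are made within $\exp(-N^C)$ for successively chosen
large exponents $C$. We obtain a continuation of $v$, bounded by a fixed constant,
with $x'\le x^C$. On $K$ the vector $\Psi(x')$ is within $e^{-2t}$ of
$[0;e^{-t}]$, up to a unitary diagonal factor. Since $t\ge x^2$, it is small on
$K$, and (\ref{apr}) forces $x'\ge2x$. If $\Psi(x)$ is small on $Q$, then on
$\Delta$ we have
\[
\|\Psi(y)\|\le x^C\big(\exp(-\log^2x)+e^{-x^2}\big)\le1/y\qquad(x\le y\le x').
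\]
In the general case use this argument twice. First pass to a rectangle slightly
wider than $K$ and slightly lower than $Q$. Then extend vertically to reach $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{slow}]
Put $v=v_0$ on $[0,l]$ and $v=0$ on $[l,x_1]$. If $\Psi_1(l,\cdot)\equiv0$, let
$Q_0$ be any rectangle. Otherwise let $Q_0$ be a rectangle on which
$\Psi_1(l,\cdot)$ has no zeros. In that case $\Psi_2(x_1)/\Psi_1(x_1)\to0$ on
$Q_0$ as $x_1\to\infty$, and we append the potential of $W(M')$ with a large fixed
$M'$. In both cases we get $|\Psi_1|\le|\Psi_2|$ on $Q_0$ for all large $x_1$.

Take rectangles $Q_n$ ($n\ge-1$) exhausting $\BC_-$, with
$Q_{n-1}\subset\intr Q_n$. Let $M_n,X_n$ be given by Proposition \ref{step} for
the triple $Q_{n-1},Q_n,Q_{n+1}$. Choose $x_1\ge X_0$ so large that
$\rho\ge\max(M_0,M')$ on $[x_1,\infty)$. At stage $n=0,1,\dots$ apply the
proposition to this triple, at least once, until the current endpoint $x$
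satisfies $x\ge X_{n+1}$ and $\rho\ge M_{n+1}$ on $[x,\infty)$. Then pass to stage
$n+1$. We obtain $v$ on the whole semi-axis, with $|v|\le\rho$ on $(l,\infty)$.
For every $\la\in\BC_-$ we have $\|\Psi(y,\la)\|\le1/y$ for all large $y$, so
(\ref{weyl}) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $0<\ve<1/2$ and $S=[-i\ve,-i(1-\ve)]$. By subadditivity,
$\hcap S\ge1/2-\ve$. The transfer matrix $R_\ell=\exp(\ell(i\la j+\sigma))$ of the
potential $v=i$ is bounded on $S$ uniformly in $\ell$, since
$(i\la j+\sigma)^2=(\eta^2-1)I$ there. As $J$ anticommutes with $j$ and $\sigma$,
we have $(R_\ell J)^2=-I$. Put
\[
Y=\big(R_\ell H(-i)W(M')\big)^2,\qquad W_0=Y^tW(M')Y .
\]
For a large fixed $M'$ we have $\|W_0-\sigma\|<\ve_0$ on $S$ for all $\ell$. The
symmetric matrix $W_0$ corresponds to a potential with $|v|=1$ outside five
intervals, whose contribution to $\int|v|^2$ does not depend on $\ell$. Fix $\ell$
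so large that the mean of $|v|^2$ for this potential is at most $1+\ve$, and
denote its length by $\ell_0$.

Choose rectangles $S\subset\Delta\subset\intr Q$ such that
$\|W_0-\sigma\|\le\ve_0$ near $Q$. Take $\vp=0$ and start with $v=0$ on a long
interval, so that $\Psi$ is small on $Q$. Apply Proposition \ref{step} repeatedly
with $K=Q$, making two changes in its proof. Insert $\sigma^{4m}=I$, with a fixed
$m$, after each letter, and use the present $W_0$ in Lemma \ref{sig}. The
resulting potential $v_1$ is bounded and non-zero, and
\[
\limsup_{x\to\infty}\frac1x\int_0^x|v_1|^2dt\le1+\ve+\frac{M^2}{4m\ell_0},
\]
where $M$ is the constant of Lemma \ref{const}. On $S$ it has the Weyl value $0$,
as does $v_2=0$. Let $m\to\infty$ and then $\ve\to0$.
\end{proof}

\section{Growth of the Weyl functions}

The next theorem shows that $o$ cannot be replaced by $O$ in (\ref{gr}). In
particular, that condition cannot be omitted. The construction is a quantitative
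form of Runge's shifting of poles.

\begin{Tm}\label{push}
There is a continuous potential $v\ne0$ with $\int_0^x|v|^2dt=O(x)$ whose Weyl
function in $\BC_-$ is an entire function $\vp$ such that, for large $\eta$ and
$|\la|$,
\[
|\vp(-i\eta)|\le e^{-\eta^2},\qquad|\vp(\la)|\le\exp\exp\exp(2|\la|^2).
\]
\end{Tm}

\begin{proof}
Step 1. Put $z=i\la$. Take a large $R_0$ and define
\[
w_k=e^{-R_k^2},\qquad R_{k+1}=R_k+w_k,\qquad n_k=30^k,\qquad
s_k=\frac{w_k}{R_{k+1}-z}.
\]
Then $R_k\to\infty$, $w_k/2\le w_{k+1}\le w_k$, $k\le R_ke^{R_k^2}$ and
$R_k\le R_0+k$. Put
\[
\vp_0=\frac{w_0}{R_0-z},\qquad\vp_{k+1}=\vp_k\chi_k,\qquad
\chi_k=\sum_{m<n_k}\binom{n_{k+1}}m s_k^m(1-s_k)^{n_{k+1}-m}.
\]
The function $\chi_k$ has a zero of order at least $29n_k$ at $z=R_k$. Hence
$\vp_k$ is strictly proper rational, with a single pole at $z=R_k$, of order at
most $n_k$. On the circle $|z-R_{k+1}|=2w_k$ we have $|\chi_k|\le2^{n_{k+1}}$ and
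$|z-R_k|\ge w_k$. By the maximum principle, the numbers
$\Lambda_k=\sup_{|z-R_k|\ge w_k}|\vp_k|$ satisfy
$\Lambda_{k+1}\le8^{n_{k+1}}\Lambda_k$. Therefore
\begin{equation}\label{e1}
|\vp_k|\le64^{n_k}\max\big(1,w_k/|z-R_k|\big)^{n_k}.
\end{equation}
If $|s_k|\le1$, then $|1-\chi_k|\le3^{n_{k+1}}|s_k|^{n_k}$. So, for large $R_0$,
\begin{equation}\label{e2}
|1-\chi_k|+|\vp_{k+1}-\vp_k|\le e^{-n_kR_k^2/2}\qquad(|z-R_k|\ge1).
\end{equation}
Thus $\vp_k$ converges to an entire function $\vp$. For real $\la$ all the ratios
$|\vp_k/\vp_0|$ lie in $[1/2,2]$, so $\vp\not\equiv0$. Taking the least $k$ with
$R_k\ge|z|+1$, we get $|\vp|\le64^{n_k}+1$, which gives the stated growth bound.

For $R_{k-1}\le z<R_k$ we have $0\le1-s_k\le\min(2/3,(R_k-z)/w_k)$ and
$\chi_k\le(30e)^{n_k}(1-s_k)^{29n_k}$. Moreover, all the later factors lie in
$[0,1]$. By (\ref{e1}),
\[
|\vp|\le\big(64\cdot30e\cdot(2/3)^{28}\big)^{n_k}\le e^{-n_k},
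\]
which is at most $e^{-z^2}$ for large $k$.

Step 2. Strictly proper rational functions are Weyl functions of bounded
potentials \cite{GKS}. We need quantitative bounds. Write $\vp_k=P/Q$ with
$Q=(\la+iR_k)^{n_k}$, and take $P,Q$ as initial data for the system
\[
P'=2i\la P+v_kQ,\qquad Q'=-\ov{v_k}P,\qquad v_k=-2ip_1,
\]
where $p_1$ is the coefficient of $\la^{n_k-1}$ in $P$. This is a closed system for
the coefficients of $P$, $\deg P<n_k$, and of the monic polynomial $Q$. It
preserves $|P|^2+|Q|^2$ for real $\la$. So it is globally solvable, and $v_k$ is
bounded and continuous. The vector $\Psi^{(k)}=e^{-i\la x}[P;Q]/(\la+iR_k)^{n_k}$
solves (\ref{sys}) with potential $v_k$ and initial value $[\vp_k;1]$.

The function $[P;Q]/(\la-iR_k)^{n_k}$ is bounded in $\BC_-$. Hence
\begin{equation}\label{e3}
\|\Psi^{(k)}(x,\la)\|\le e^{-\eta x+h_k(\la)}\Big|\frac{\la-iR_k}{\la+iR_k}\Big|^{n_k},
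\end{equation}
where $h_k$ is the Poisson integral of $\frac12\log(1+|\vp_k|^2)$. Uniformly in
$k$ we have $h_k\le C$ and $\eta h_k\le C$. In particular, $\vp_k$ is the Weyl
function of $v_k$. The coefficient of $\la^{n_k-1}$ in $Q$ has derivative
$-i|v_k|^2/2$, so that
\[
e^{\eta x}\Psi^{(k)}_2(x,-i\eta)=1+\frac1{2\eta}\int_0^x|v_k|^2dt+O(\eta^{-2})
\qquad(\eta\to\infty).
\]
Comparing this with (\ref{e3}), we get
\begin{equation}\label{e4}
\int_0^\infty|v_k|^2dt\le4n_kR_k+C .
\end{equation}

Step 3. We use the solution of the inverse problem from \cite[Theorem 2.2]{S}, in
the form given in \cite[Section 3]{FKS}. If $\vp_k=-\int_0^\infty
e^{-2i\la x}\alpha_k(x)dx$, and $\mathcal K$ is the operator of convolution with
$\alpha_k$ in $L^2(0,x)$, then
\[
v_k(x)=\big((I+\mathcal K\mathcal K^*)^{-1}\alpha_k\big)(x).
\]
Since $\|(I+\mathcal K\mathcal K^*)^{-1}\|\le1$, the resolvent identity gives, for
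the supremum norms on $[0,x]$,
\[
\|v_{k+1}-v_k\|_\infty\le\big((2+x)(2+\|\alpha_k\|_\infty+\|\alpha_{k+1}\|_\infty)\big)^C
\|\alpha_{k+1}-\alpha_k\|_\infty .
\]
Here $\alpha_k(x)=-(\pi i)^{-1}\oint\vp_ke^{2zx}dz$, and for both $\alpha_k$ and
$\alpha_{k+1}$ we may integrate over $|z-R_k|=1$. By (\ref{e1}) and (\ref{e2}),
\[
|\alpha_k|\le2\cdot64^{n_k}e^{2(R_k+1)x},\qquad
|\alpha_{k+1}-\alpha_k|\le2e^{-n_kR_k^2/2+2(R_k+1)x}.
\]
Put $x_k=\kappa n_kR_k$ with a small constant $\kappa>0$. For large $k$ we obtain
$|v_{k+1}-v_k|\le e^{-n_kR_k^2/4}$ on $[0,x_k]$. So $v_k$ converges locally
uniformly to a potential $v$, and $|v-v_k|\le2e^{-n_kR_k^2/4}$ on $[0,x_k]$. Since
$x_k\le60x_{k-1}$, inequality (\ref{e4}) gives $\int_0^x|v|^2dt=O(x)$.

Fix $\la\in\BC_-$, and let $x_{k-1}\le x\le x_k$ with $k$ large. By (\ref{apr}),
(\ref{e2}) and variation of constants, the solution $u(x,\la)[\vp(\la);1]$ for the
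potential $v$ differs from $\Psi^{(k)}(x,\la)$ by at most
$e^{-n_kR_k^2/5}\le e^{-x}$. Since $n_k=o(x_{k-1})$, inequality (\ref{e3}) gives
$\|\Psi^{(k)}(x,\la)\|\le e^{-\eta x+o(x)}$. Thus $\vp$ is the Weyl function of
$v$. Finally, $v\ne0$ because $\vp\not\equiv0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} C. Bennewitz, A proof of the local Borg--Marchenko theorem,
Comm. Math. Phys. 218 (2001), 131--132.

\bibitem{BT} M. Bertola and A. Tovbis, Dirichlet energy and focusing NLS
condensates of minimal intensity, arXiv:2412.19373.

\bibitem{FKRS} B. Fritzsche, B. Kirstein, I.Ya. Roitberg and A.L. Sakhnovich,
Skew-self-adjoint Dirac systems with a rectangular matrix potential: Weyl theory,
direct and inverse problems, arXiv:1112.1325.

\bibitem{FKS} B. Fritzsche, B. Kirstein and A.L. Sakhnovich, Semiseparable
integral operators and explicit solution of an inverse problem for the
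skew-self-adjoint Dirac-type system, arXiv:0904.2357.

\bibitem{GG} J. von zur Gathen and J. Gerhard, Modern Computer Algebra,
Cambridge University Press, 2013.

\bibitem{GKS} I. Gohberg, M.A. Kaashoek and A.L. Sakhnovich, Pseudo-canonical
systems with rational Weyl functions: explicit formulas and applications,
J. Differential Equations 146 (1998), 375--398.

\bibitem{G} L.K. Grover, Fixed-point quantum search, Phys. Rev. Lett. 95 (2005),
150501.

\bibitem{H} L. H\"ormander, Notions of Convexity, Birkh\"auser, 1994.

\bibitem{J} J.A. Jones, Nested composite NOT gates for quantum computation,
arXiv:1307.3114.

\bibitem{L} B.Ya. Levin, Lectures on Entire Functions, Amer. Math. Soc., 1996.

\bibitem{LK} J.-S. Li and N. Khaneja, Control of inhomogeneous quantum ensembles,
Phys. Rev. A 73 (2006), 030302.

\bibitem{S} A.L. Sakhnovich, Skew-self-adjoint discrete and continuous Dirac type
systems: inverse problems and Borg--Marchenko theorems, Inverse Problems 22
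(2006), 2083--2101; arXiv:math/0511594.

\bibitem{S15} A.L. Sakhnovich, Inverse problem for Dirac systems with locally
square-summable potentials and rectangular Weyl functions, arXiv:1401.3605.

\bibitem{SSR} A.L. Sakhnovich, L.A. Sakhnovich and I.Ya. Roitberg, Inverse
Problems and Nonlinear Evolution Equations, De Gruyter, 2013.

\bibitem{Sib} R.V. Sibilev, A uniqueness theorem for Wolff--Denjoy series,
St. Petersburg Math. J. 7 (1996), 145--168.

\bibitem{TPG} R. Tycko, A. Pines and J. Guckenheimer, Fixed point theory of
iterative excitation schemes in NMR, J. Chem. Phys. 83 (1985), 2775--2802.

\bibitem{W} J.L. Walsh, Interpolation and Approximation by Rational Functions in
the Complex Domain, Amer. Math. Soc., 1969.

\end{thebibliography}
\end{document}
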